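# The exact order of the normal approximation error for monochromatic subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the vertices of a graph independently and uniformly with a fixed number $c$ of colours, and let $Z$ be the standardized number of monochromatic copies of a fixed graph $H$. For every $c\ge3$ and every host graph, we determine the Kolmogorov distance from $Z$ to the normal law up to constant factors. It has the order of $\mathbb EZ^3+|\mathbb EZ^4-3|$, and also the order of an explicit weighted count of pairs, triangles and 4-cycles. The combinatorial upper bound also holds for $c=2$. We deduce a fourth moment theorem with the optimal exponent $1/2$, for every $H$ and every $c\ge5$. The threshold $5$ is best possible.

## 1. Introduction

Let $T$ be the number of monochromatic copies of $H$ in a uniformly $c$-coloured graph $G$, and let $Z=(T-\mathbb ET)/\sqrt{\operatorname{Var}T}$. Write $\kappa_j$ for the cumulants of $Z$, so that $\kappa_3=\mathbb EZ^3$ and $\kappa_4=\mathbb EZ^4-3$. Put
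$$\Delta=\sup_x|\mathbb P(Z\le x)-\Phi(x)|.$$
We write $N(H,G)$ for the number of copies of $H$ in $G$.

### Previous results

* **Triangles.** Bhattacharya, Fang and Yan [3] proved $\Delta\lesssim(R_1^{1/4}+R_2)^{1/5}$ for $c\ge2$. Here
$$R_1=\frac{1+N_4}{(N_1+N_2)^2},\qquad R_2=\frac{b(G)}{(N_1+N_2)^2},$$
where $N_s$ counts the subgraphs formed by $s$ triangles on a common edge, and $b(G)$ counts 4-cycles with each edge weighted by the number of triangles containing it. They deduced $\Delta\lesssim\kappa_4^{1/20}$ for $c\ge5$. They also showed that for $c\le4$, the condition $\kappa_4\to0$ does not imply asymptotic normality.
* **General $H$.** Das, Himwich and Mani [6] proved $\Delta\lesssim\kappa_4^{1/20}$ for connected $H$ and $c\ge30$.
* **Two colours.** Mani and Mikulincer [9] proved $\Delta\lesssim(M^2+|\kappa_4|)^{1/20}$ for $c=2$. Here $M$ is the largest number of copies of $H$ through a pair of vertices, divided by $\sqrt{\operatorname{Var}T}$. Assuming there are no influential vertices, they obtained the exponent $1/12$, and $1/8$ for triangles. For triangles they also proved $\Delta\lesssim(M^{1/2}+|\kappa_4|)^{1/5}$. They asked whether asymptotic normality persists when the number of colours is increased.
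* **Edges.** The fourth moment theorem is due to Bhattacharya, Diaconis and Mukherjee [2]. For a graph with $m$ edges and fixed $c$, Döbler [7] proved a Wasserstein bound of order $(m^{-1/2}+N(C_4,G)/m^2)^{1/2}$. Athreya et al. [1] give third and fourth moment criteria for biased 2-colourings.

### New results

We work with weighted hypergraphs. Let $V$ be finite, and let $(X_v)_{v\in V}$ be independent and uniform on $\mathbb Z_c$. Let $w_e\ge0$ be weights, not all zero, on the sets $e\subseteq V$ with $2\le|e|\le r$. Put
$$T=\sum_e w_eI_e,\qquad I_e=\mathbf 1\{e\text{ is monochromatic}\}.$$
Subgraph counts are the case where $w_e$ is the number of copies of $H$ with vertex set $e$. **All implicit constants depend only on $r$ and $c$**, unless stated otherwise.

For $|S|\ge2$ let $a_S=\sum_{e\supseteq S}w_e$. We write $a_{uv}$ and $a_{uvx}$ for pairs and triples, and set $a_{vv}=0$. Rescaling the weights does not change $Z$, so we normalize
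$$\sum_{u,v}a_{uv}^2=1.$$
Sums over vertices always run over ordered tuples. Define
$$\alpha_k=\sum_{u,v}a_{uv}^k,\qquad \gamma_\ell=\sum_{v_1,\dots,v_\ell\text{ distinct}}a_{v_1v_2}a_{v_2v_3}\cdots a_{v_\ell v_1},\qquad \rho=\alpha_3+\gamma_3+\gamma_4 .$$
Note that $\rho$ does not depend on $c$.

**Theorem 1.** For every $c\ge2$ we have $\Delta\lesssim\rho$. For every $c\ge3$,
$$\Delta\asymp\rho\asymp\kappa_3+|\kappa_4|.$$
For $c=2$ we have $\Delta+\alpha_3\asymp\rho$.

This is an analogue of the optimal fourth moment theorems on Wiener chaos [5, 10]. In our setting the variables are discrete, $Z$ need not lie in a single chaos, and there is no assumption on influences.

**Theorem 2.** If $c\ge5$, then $\kappa_4>0$ and
$$\kappa_4\lesssim\Delta\lesssim\kappa_4^{1/2}.$$
For every $c\ge2$ we have $\Delta\lesssim(\max_{u,v}a_{uv}^2+|\kappa_4|)^{1/2}$.

The exponent $1/2$ is optimal for every connected $H$: for $c\ge5$, a union of $n$ disjoint copies of $H$ has $\Delta\asymp n^{-1/2}$ and $\kappa_4\asymp n^{-1}$. The threshold $5$ cannot be lowered, by the triangle examples of [3]. Since $\max a_{uv}\asymp M$, the last assertion improves the exponent $1/20$ of [9] to $1/2$.

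**Corollary 3.**

1. For triangles and every $c\ge2$, we have $\Delta\lesssim R_1^{1/4}+R_2^{1/2}$. Both exponents are optimal.
2. For edges, every $c\ge2$ and every graph with $m\ge1$ edges,
$$\Delta\asymp\frac1{\sqrt m}+\frac{N(K_3,G)}{m^{3/2}}+\frac{N(C_4,G)}{m^2}.$$
3. Fix $H$ and a sequence of graphs. If the count is asymptotically normal for one $c\ge3$, then it is asymptotically normal for every $c\ge2$.

Part 3 answers the question of [9] whenever the initial number of colours is at least three. We do not settle it for two initial colours, and we do not treat $c\to\infty$.

### Method

We estimate the characteristic function up to frequency of order $1/\rho$. At low frequencies we bound all cumulants, in the tradition of [12], using ear decompositions. At high frequencies we make $T$ nearly additive on a random set of vertices and Taylor-expand the remainder, a device used by Berkowitz [4] for subgraph counts in random graphs. We combine this with Cauchy–Schwarz decoupling and a weighted form of the Kővári–Sós–Turán counting argument.

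## 2. Preliminaries

Let $\mathbb E_v$ average over $X_v$. Put $\partial_v=\mathrm{Id}-\mathbb E_v$ and $\partial_S=\prod_{v\in S}\partial_v$. Every function of the colours has an orthogonal Hoeffding decomposition $h=\sum_Sh_S$, and $\partial_Sh=\sum_{S'\supseteq S}h_{S'}$. The *degree* of $h$ is the largest $|S|$ with $h_S\ne0$.

We use two standard results.

* **Hypercontractivity** [11, Chapter 10]. If $h$ has degree at most $k$ and $2\le q<\infty$, then $\|h\|_q\le C(q,k,c)\|h\|_2$.
* **Esseen's inequality** [8, XVI.3]. With $\varphi(t)=\mathbb Ee^{itZ}$, for every $L>0$,
$$\Delta\lesssim\int_0^L\frac{|\varphi(t)-e^{-t^2/2}|}{t}\,dt+\frac1L.$$

Put $p=1/c$, $F=T-\mathbb ET$, $\sigma^2=\operatorname{Var}T$ and $d_v=\sum_ua_{uv}^2$. Thus $\sum_vd_v=1$.

For $\xi\in\mathbb Z_c^V$ let $\chi_\xi=\exp(2\pi i\,\xi\cdot X/c)$. Then $I_e=p^{|e|-1}\sum\chi_\xi$, where the sum is over $\xi$ supported in $e$ with $\sum_v\xi_v=0$. Hence
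$$F=\sum_{\xi\ne0}f_\xi\chi_\xi,\qquad f_\xi=f_{-\xi}=\mathbf 1\Big\{\sum_v\xi_v=0\Big\}\sum_{e\supseteq\operatorname{supp}\xi}w_ep^{|e|-1}\ge0.$$
(For $c=2$, this positivity is also used in [9].) It follows that $F$ has degree at most $r$, that $F_{\{v\}}=0$, that $\|F_S\|_2\lesssim a_S$, and that $\|F_{\{u,v\}}\|_2\asymp a_{uv}$. Since $\sum_{S'\supseteq S}a_{S'}\le2^ra_S$, we obtain
$$\|\partial_SF\|_2\lesssim a_S\quad(|S|\ge2),\qquad\|\partial_vF\|_2^2\asymp d_v,\qquad\sum_{v\ne x,y}a_{xyv}\lesssim a_{xy}.\tag{1}$$
Likewise $\sigma\asymp1$ and $\sum_{\xi\ne0} f_\xi^4\lesssim\alpha_4$.

For $x\ne y$ let $Q_{xy}=\sum_{v\ne v'}a_{xv}a_{vy}a_{yv'}a_{v'x}$, so that $\sum_{x\ne y}Q_{xy}=\gamma_4$. Nonnegative numbers $z_v$ with sum $s$ satisfy $(s-\max z_v)^2\le s^2-\sum z_v^2$. Therefore, for any vertex set $\Gamma$ and $x\ne y$,
$$\sum_{v\in\Gamma}a_{xv}a_{vy}\le\max_{v\in\Gamma}a_{xv}a_{vy}+\sqrt{Q_{xy}}.\tag{2}$$

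**Lemma 4.** For every $c\ge2$,
$$\kappa_3\gtrsim\gamma_3+\mathbf 1_{c\ge3}\,\alpha_3,\qquad\gamma_4\lesssim|\kappa_4|+\alpha_4,\qquad\rho\lesssim(\alpha_4+\gamma_4)^{1/2}.$$

*Proof.* The moment $\mathbb EF^k$ is the sum of the nonnegative weights $f_{\xi_1}\cdots f_{\xi_k}$ over all $k$-tuples of nonzero frequencies with sum zero. Let $\xi_{uv}=\mathbf 1_u-\mathbf 1_v$. The triples $(\xi_{uv},\xi_{vx},\xi_{xu})$ contribute $\gtrsim\gamma_3$. If $c\ge3$, the triples $(\xi_{uv},\xi_{uv},-2\xi_{uv})$ contribute $\gtrsim\alpha_3$. This proves the first claim.

For each of the three pairings of four indices, the quadruples cancelling in those pairs have total weight $\sigma^4$. Any two of these three families intersect in weight $\sum f_\xi^4$. The quadruples $(\xi_{uv},\xi_{vx},\xi_{xy},\xi_{yu})$ with $u,v,x,y$ distinct lie in none of them. Hence $\mathbb EF^4-3\sigma^4+3\sum f_\xi^4\gtrsim\gamma_4$, which proves the second claim.

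By Cauchy–Schwarz, $\alpha_3\le\alpha_4^{1/2}$ and $\gamma_4\le1$. Choosing a heaviest side $xy$ of each triangle and applying (2) gives
$$\gamma_3\le3\sum_{x\ne y}a_{xy}\big(a_{xy}^2+\sqrt{Q_{xy}}\big)\le3\alpha_3+3\gamma_4^{1/2}.$$
This proves the third claim. ∎

## 3. Five colours suffice

As in [3, 6], we show that the fourth cumulant is a sum of nonnegative terms. Submodularity lets us do this without enumerating configurations.

**Lemma 5.** If $c\ge5$, then $\kappa_4\gtrsim\alpha_4$.

*Proof.* Fix $e_1,\dots,e_4$, and let $\kappa$ be the joint cumulant of their indicators. For $J\subseteq[4]$, let $\mathcal U_J$ be the real span of the vectors $\mathbf 1_u-\mathbf 1_v$ with $u,v\in e_i$ for some $i\in J$. Then
$$m_J:=\mathbb E\prod_{i\in J}I_{e_i}=p^{\dim\mathcal U_J},\qquad\text{so}\qquad m_Jm_K\le m_{J\cup K}\,m_{J\cap K}.$$
Write $m=m_{[4]}$.

Suppose that $\mathcal U_J\cap\mathcal U_K=0$ for some nontrivial partition $[4]=J\sqcup K$. Then all mixed moments of the two families of indicators factor. The families are therefore independent, and $\kappa=0$.

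Otherwise $m_Jm_K\le pm$ for all seven such partitions. Put
$$x_i=\frac{m_im_{[4]\setminus i}}m\le p,\qquad y_{ij|kl}=\frac{m_{ij}m_{kl}}m\le p,\qquad z_{ij}=\frac{m_im_j}{m_{ij}}\le1.$$
The inequality $m_{ij}m_{[4]\setminus i}\le m\,m_j$ gives $z_{ij}\ge x_i$, and symmetrically $z_{ij}\ge x_j$. The moment–cumulant formula can be written as
$$\frac\kappa m=1-\sum_ix_i-\sum_{ij|kl}y_{ij|kl}\big[2(1-z_{ij})(1-z_{kl})-1\big],$$
where the last sum is over the three pairings.

For the pairings $12|34$, $13|24$, $14|23$, bound the two $z$'s below by $(x_1,x_3)$, $(x_1,x_2)$, $(x_4,x_2)$ respectively. The resulting brackets are positive because $p\le1/5$. Hence
$$\frac\kappa m\ge1-\sum_ix_i-p\sum_{ij\in\{13,12,24\}}\big[2(1-x_i)(1-x_j)-1\big].$$
On $[0,p]^4$, each partial derivative of the right side is at most $-1+4p<0$. Taking all $x_i=p$ gives
$$\kappa/m\ge(1-p)(1-6p+6p^2)\ge4/125.$$

Thus every joint cumulant is nonnegative. If $e_1,\dots,e_4$ contain a common pair, we are in the second case and $m\ge p^{4r}$. The sum of $\prod_iw_{e_i}$ over these quadruples is at least $\alpha_4/r^2$. Multilinearity of cumulants completes the proof. ∎

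## 4. Low frequencies

In Sections 4 and 5 we assume $\rho\le\rho_0$, where $\rho_0=\rho_0(r,c)>0$ is sufficiently small. Put $\eta=\rho^{1/25}$.

Let $A=(a_{uv})$, so that $\|A\|_{\rm op}\le\|A\|_{\rm F}=1$. Let $P_\ell(x,y)$ be the total weight of the self-avoiding paths with $\ell$ edges from $x$ to $y$. The weight of a path is the product of $a_{uv}$ over its edges.

**Lemma 6.** We have $\max_{x,y}P_\ell(x,y)\le\eta^\ell$ for $\ell\ge1$, and $\gamma_\ell\lesssim\rho\,\eta^{(\ell-27)_+}$ for $\ell\ge3$.

*Proof.* Call a path $x,v,y$ on three distinct vertices *small* if at least one of the following holds:

(i) $\max(a_{xv},a_{vy})\ge d_v$;

(ii) $a_{xv}<d_x$ and $a_{vy}<d_y$.

The squared weights of the paths of type (i) sum to at most $2\sum_{x,v}a_{xv}^2\mathbf 1\{a_{xv}\ge d_v\}\,d_v\le2\alpha_3$. For type (ii), Cauchy–Schwarz and $\sum_xd_x=1$ give
$$\sum_v\Big(\sum_xa_{xv}^2\mathbf 1\{a_{xv}<d_x\}\Big)^2\le\sum_v\Big(\sum_xa_{xv}^{3/2}d_x^{1/2}\Big)^2\le\alpha_3.\tag{3}$$
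Let $D_{xy}$ be the total weight of the small paths from $x$ to $y$. Then
$$\|D\|_{\rm F}^2\le3\alpha_3+\gamma_4\le3\rho.$$

*Paths.* Let $A_0$ have entries $a_{uv}\mathbf 1\{a_{uv}<\min(d_u,d_v)\}$. The off-diagonal entries of $A_0^2$ are bounded by those of $D$. By (3), its diagonal entries are at most $\sqrt\rho$. Hence $\|A_0\|_{\rm op}\lesssim\rho^{1/4}$.

Considering the middle edge of a path gives $P_3\le DA+AD+AA_0A$ entrywise. So $\|P_3\|_{\rm op}\le\rho^{1/5}=\eta^5$. Cutting longer paths into pieces, we get
$$\|P_\ell\|_{\rm op}\le\eta^{5\lfloor\ell/3\rfloor}\le\eta^\ell\qquad(\ell\ge3).$$
The entries of $P_1$ are at most $\rho^{1/3}$. By (2), those of $P_2$ are at most $\rho^{2/3}+\rho^{1/2}$. This proves the first claim.

*Cycles.* We show that every cycle $v_1\dots v_\ell$ with $\ell\ge5$ contains two small paths with nonadjacent centres. Call a vertex $v$ of the cycle *strong* if one of its two cycle edges has weight at least $d_v$. The path centred at $v$ is small if $v$ is strong, and also if neither neighbour of $v$ is strong.

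If no vertex is strong, we are done. So let $v_1$ be strong. We are also done if one of $v_3,\dots,v_{\ell-1}$ is strong, or if both $v_2$ and $v_\ell$ are. In the remaining case we may assume by symmetry that $v_2$ is not strong. Since $v_4$ is not strong either, the centres $v_1$ and $v_3$ work.

Consequently, for $\ell\ge5$,
$$\gamma_\ell\le\ell^2\max_{i+j=\ell-4}\operatorname{tr}(DA^iDA^j)\le3\ell^2\rho.$$
Together with $\gamma_3,\gamma_4\le\rho$, this covers $\ell\le27$. For $\ell>27$, use
$$\gamma_\ell\le\operatorname{tr}(A^2P_{\ell-2})\le\eta^{\ell-2}=\rho\,\eta^{\ell-27}.\qquad∎$$

**Lemma 7.** There is $C=C(r,c)$ such that $|\kappa_j|\le(Cj)^{4j}\rho\,\eta^{(j-27)_+}$ for all $j\ge3$.

*Proof.* Call $(e_1,\dots,e_j)$ *linked* if, for every nontrivial partition of $[j]$ into two parts, the two corresponding unions share at least two vertices. If two such unions share at most one vertex, the two families of indicators are independent. Indeed, they are independent given the colour of the shared vertex, and their conditional laws do not depend on that colour.

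So only linked tuples contribute to the cumulant. By the moment–cumulant formula, a joint cumulant of $j$ indicators has absolute value at most $j^j$. Hence
$$\sigma^j|\kappa_j|\le j^j\sum_{\rm linked}w_{e_1}\cdots w_{e_j}.\tag{4}$$

*Ears.* Fix a linked tuple and a nonempty proper subset $J\subset[j]$. Put $U=\bigcup_{i\in J}e_i$. An *ear* of length $\ell\ge1$ on $J$ consists of distinct indices $i_1,\dots,i_\ell\notin J$ and distinct vertices $v_0,\dots,v_\ell$. We require that $\{v_{k-1},v_k\}\subseteq e_{i_k}$ for each $k$, that $v_0,v_\ell\in U$, and that the other $v_k$ lie outside $U$.

An ear always exists. Join two indices outside $J$ if their sets share a vertex outside $U$, and let $K$ be a component. The sets indexed by $K$ meet the remaining sets only inside $U$, so by linkedness they cover two distinct vertices of $U$. In the connected vertex–index incidence graph of $K$, a shortest path between two distinct vertices of $U$ is an ear.

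*Cores.* Every linked tuple contains a *core* of one of two kinds:

(a) distinct indices $i_1,\dots,i_\ell$ with $\ell\ge3$, for which there are distinct vertices $v_1,\dots,v_\ell$ with $\{v_{k-1},v_k\}\subseteq e_{i_k}$ cyclically;

(b) distinct indices $i,i',i''$ with $|e_i\cap e_{i'}|\ge2$ and $|e_i\cap e_{i''}|\ge2$.

To see this, take an ear on $\{1\}$. If its length is at least two, we have (a). Otherwise, after relabelling, $|e_1\cap e_2|\ge2$. Now take an ear on $\{1,2\}$. If both its ends lie in $e_1$, or both lie in $e_2$, we have (a) or (b). If not, its ends lie in $e_1\setminus e_2$ and $e_2\setminus e_1$, and closing it through a vertex of $e_1\cap e_2$ gives (a).

Cores of kind (a) and length $\ell$ have total weight at most $\gamma_\ell$. Cores of kind (b) have total weight at most
$$\sum_ew_e\Big(\sum_{u,v\in e}a_{uv}\Big)^2\le r^2\sum_ew_e\sum_{u,v\in e}a_{uv}^2=r^2\alpha_3.$$

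*Counting.* Every linked tuple is built from a core by successively adding ears. There are at most $j!\,2^j$ choices for the kind of core, the lengths and the order of the indices. Given the earlier sets, the ears of length $\ell$ have total weight at most $(rj)^2\eta^\ell$, by Lemma 6. Summing over the ears in reverse order and then over the core gives
$$\sum_{\rm linked}w_{e_1}\cdots w_{e_j}\lesssim j!\,2^j(rj)^{2j}\rho\,\eta^{(j-27)_+}.$$
Now apply (4). ∎

**Proposition 8.** For $|t|\le\rho^{-1/300}$,
$$|\varphi(t)-e^{-t^2/2}|\lesssim\rho|t|e^{-t^2/4}+\rho^2|t|.\tag{5}$$
For $|t|\le1$,
$$\varphi(t)=e^{-t^2/2}\Big(1+\sum_{j=3}^{27}\kappa_j\frac{(it)^j}{j!}\Big)+O(\rho^{1.01}).\tag{6}$$

*Proof.* Let $J=2\lceil\eta^{-1/5}\rceil$ and $K(z)=\sum_{j=3}^J\kappa_jz^j/j!$. Let $|z|\le\sqrt J$. By Lemma 7, for $28\le j\le J$ the $j$th term has modulus at most
$$\rho|z|^{27}(C'j^3)^{27}(C'j^3\eta|z|)^{j-27},$$
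and $C'j^3\eta|z|\lesssim\eta^{0.3}=\rho^{0.012}$. These terms therefore sum to $O(\rho^{1.01}|z|^{27})$. In particular,
$$|K(z)|\lesssim\rho(|z|^3+|z|^{27})\qquad\text{and}\qquad|K(z)|\le1.$$

Write $g(z)=\exp(z^2/2+K(z))=\sum_kg_kz^k$. Then $g_k=\mathbb EZ^k/k!$ for $k\le J$. Cauchy's estimate on $|z|=\sqrt J$ gives $|g_k|\le e^{J/2+1}J^{-k/2}$ for all $k$.

Since $J$ is even, Taylor's theorem gives $|\varphi(t)-\sum_{k<J}g_k(it)^k|\le g_J|t|^J$. Hence, for $|t|\le\sqrt J/e$,
$$|\varphi(t)-g(it)|\lesssim e^{J/2}\big(|t|/\sqrt J\big)^J\lesssim|t|e^{-J/2}\lesssim\rho^2|t|.$$
As $\sqrt J\ge\rho^{-1/250}$, both claims follow from the estimates on $K$. ∎

## 5. High frequencies

Call a function of the colours *invariant* if it is unchanged when the same element of $\mathbb Z_c$ is added to every colour. Sums, products and the operators $\mathbb E_v$ preserve invariance. An invariant $h$ has no Hoeffding components of order one, so
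$$\operatorname{Var}h\le\sum_{x\ne y}\|\partial_x\partial_yh\|_2^2.\tag{7}$$

**Lemma 9.** There is $\theta=\theta(r,c)\in(0,1]$ with the following property. Let $Y$ be a real invariant function, of degree at most $r$, of independent uniform colours indexed by a finite set $W$. Let $W_0\subseteq W$, and put
$$b_S=\|\partial_SY\|_2,\qquad b_*=\max_{v\in W_0}b_v,\qquad\mu=\sum_{v\in W_0}b_v^2,$$
$$\Psi=\sum_{\substack{x,v,y,v'\text{ distinct}\\v,v'\in W_0}}b_{xv}b_{vy}b_{yv'}b_{v'x}+b_*^2\sum_{x\ne y}\Big(\sum_{v\in W_0\setminus\{x,y\}}b_{xyv}\Big)^2.$$
Suppose that $t>0$, $0<\delta<1$ and
$$t^2b_*^2\le\theta,\qquad t^2\mu\ge\delta^{-3},\qquad\operatorname{Var}Y\le C_0\mu,\qquad\Psi\le\delta\mu^2.$$
Then $|\mathbb Ee^{itY}|\le C(r,c,C_0,n)\,\delta^{n/2}$ for every integer $n\ge1$.

*Proof.* In this proof, implicit constants may also depend on $C_0$ and $n$. We may assume that $\delta$ is small.

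*Step 1: choosing a sparse set.* Include each element of $W_0$ in a set $B$ independently with probability $q=1/(\delta t^2\mu)\le\delta^2$. Define
$$S_1=t^2\sum_{v\in B}b_v^2,\qquad S_2=t^2\sum_{v\ne v'\in B}b_{vv'}^2,$$
$$S_3=t^4\sum_{x\ne y}\Big(\sum_{v\in B\setminus\{x,y\}}(b_{xv}b_{yv}+b_vb_{xyv})\Big)^2.$$
Then $S_1$ has mean $1/\delta$ and variance at most $1/\delta$. Also
$$\mathbb ES_2\le t^2q^2r^2\operatorname{Var}Y\lesssim\delta.$$
For $S_3$, use $(x+y)^2\le2x^2+2y^2$ to separate the two sums, and then separate the diagonal terms of each square. Since $\sum_{x\ne v}b_{xv}^2\le rb_v^2$ and $\sum_{x,y}b_{xyv}^2\le r^2b_v^2$ (with $x,y,v$ distinct), we get
$$\mathbb ES_3\lesssim t^4q\sum_{v\in W_0}b_v^4+t^4q^2\Psi\lesssim1/\delta.$$
By the Chebyshev and Markov inequalities, we can fix $B$ such that
$$S_1\ge\frac1{2\delta},\qquad S_2\lesssim\delta,\qquad S_3\lesssim\frac1\delta.$$

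Group the Hoeffding components of $Y$ according to whether they meet $B$ in zero, one, or at least two vertices:
$$Y=Y_0+\sum_{v\in B}L_v+R,\qquad L_v=\mathbb E_{B\setminus v}\,\partial_vY.$$
By orthogonality,
$$\|\partial_SL_v\|_2\le b_{S\cup\{v\}},\qquad t^2\|R\|_2^2\le S_2,\qquad t^2\sum_{v\in B}\|L_v\|_2^2\ge S_1-S_2.$$

*Step 2: the additive part oscillates.* Put $\lambda_v=1-|\mathbb E_ve^{itL_v}|^2$, a function of the colours outside $B$. Apply $1-\cos s\ge s^2/2-s^4/24$ to the difference of two conditionally independent copies of $tL_v$. Since $\mathbb E_vL_v=0$, this gives
$$\sum_{v\in B}\lambda_v\ge\Xi:=\sum_{v\in B}\mathbb E_v\big[t^2L_v^2-\tfrac13t^4L_v^4\big].$$
By hypercontractivity, we can choose $\theta=\theta(r,c)$ so that $t^4\mathbb EL_v^4\le t^2\mathbb EL_v^2$. Then $\mathbb E\Xi\ge\frac23(S_1-S_2)\ge1/(4\delta)$.

For distinct $x,y\notin B$ and $k\in\{2,4\}$, we claim that
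$$\|\partial_x\partial_y(L_v^k)\|_2\lesssim b_v^{k-2}(b_{xv}b_{yv}+b_vb_{xyv}).\tag{8}$$
Let $\nabla_xh$ be $h$ minus its value after the colour of $x$ is independently resampled. Then $\|\nabla_xh\|_2=\sqrt2\|\partial_xh\|_2$ and $\|\nabla_x\nabla_yh\|_2=2\|\partial_x\partial_yh\|_2$.

Telescoping twice writes $\nabla_x\nabla_y(L_v^k)$ as a sum of $k^2$ products of $k$ factors. Each product contains either one factor $\nabla_x\nabla_yL_v$, or one factor $\nabla_xL_v$ and one factor $\nabla_yL_v$. The remaining factors are $L_v$. Some factors are evaluated at resampled colours, which does not change their laws. Hölder's inequality and hypercontractivity now give (8).

The function $\Xi$ is invariant, has degree at most $4r$, and depends only on the colours outside $B$. By (7), (8) and $t^2b_v^2\le1$, we have $\operatorname{Var}\Xi\lesssim S_3\lesssim1/\delta$. Hypercontractivity, applied to the $2n$th central moment, yields
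$$\mathbb P\Big(\sum_{v\in B}\lambda_v<\frac1{8\delta}\Big)\lesssim\delta^n.\tag{9}$$

*Step 3: the remainder.* Let $\Pi=\sum_{k<2n}(itR)^k/k!$. It has degree at most $2nr$. By hypercontractivity,
$$\|\Pi\|_2\lesssim1,\qquad\mathbb E|e^{itR}-\Pi|\le\mathbb E|tR|^{2n}\lesssim\delta^n.$$

Condition on the colours outside $B$. Then $h=e^{itY_0}\prod_{v\in B}e^{itL_v}$ is a product of independent factors of modulus one. Its Hoeffding component on $S\subseteq B$ has squared norm $\prod_{v\in S}\lambda_v\prod_{v\in B\setminus S}(1-\lambda_v)$. So the projection of $h$ onto degrees at most $2nr$ has squared norm at most
$$\min\Big(1,\;2^{2nr}\prod_{v\in B}(1-\lambda_v/2)\Big).$$
By (9), the expectation of this quantity is $O(\delta^n)$. Only this projection contributes to the conditional expectation of $\Pi h$, so Cauchy–Schwarz gives $|\mathbb E\,\Pi h|\lesssim\delta^{n/2}$. Since $e^{itY}=he^{itR}$, the lemma follows. ∎

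**Proposition 10.** There is $\tau=\tau(r,c)>0$ such that
$$|\mathbb Ee^{itF}|\lesssim\rho^2\qquad\text{for }\rho^{-1/400}\le t\le\tau/\rho.$$

*Proof.* We apply Lemma 9 with $\delta=\rho^{1/1000}$ and $n=8000$. The constant $\tau$ is chosen first, and $\rho_0$ afterwards. By (1), there is $\theta_1=\theta_1(r,c)>0$ such that $t^2d_v\le\theta_1$ implies $t^2\|\partial_vF\|_2^2\le\theta$. Let
$$\Lambda=\{v:t^2d_v>\theta_1\}.$$

**Case 1: $\sum_{v\notin\Lambda}d_v\ge0.1$.** Take $Y=F$ and $W_0=V\setminus\Lambda$. By (1),
$$\mu\asymp1\asymp\operatorname{Var}Y,\qquad t^2\mu\gtrsim\rho^{-1/200},\qquad\Psi\lesssim\gamma_4+t^{-2}\lesssim\rho^{1/200}.$$
So Lemma 9 applies and gives the claim.

**Case 2: $\sum_{v\notin\Lambda}d_v<0.1$.** We apply Lemma 9 to a difference of two copies of $F$.

*Step 1: locating the weight.* Put $\bar a_{uv}=a_{uv}\mathbf 1\{a_{uv}\le10\rho\}$, and for vertex sets $\Gamma,\Gamma'$ let
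$$\omega(\Gamma,\Gamma')=\sum_{u\in\Gamma,\,v\in\Gamma'}\bar a_{uv}^2.$$
The truncation removes squared weight at most $\alpha_3/(10\rho)\le0.1$. Hence $\omega(\Lambda,\Lambda)\ge0.7$.

Using $\bar a_{uv}^2\le10\rho\,\bar a_{uv}$, Cauchy–Schwarz and (2), we have
$$\omega(\Gamma,\Gamma')^2\le100\rho^2|\Gamma'|\sum_v\Big(\sum_{u\in\Gamma}\bar a_{uv}\Big)^2\lesssim\rho^2|\Gamma'|\big(1+\rho^2|\Gamma|^2+\rho^{1/2}|\Gamma|\big).$$
Let $V_s=\{v:d_v>\rho^s\}$. Then $|V_s|\le\rho^{-s}$, and $|\Lambda|\le\tau^2\rho^{-2}/\theta_1$. Therefore
$$\omega(V_{0.5},\Lambda)^2\lesssim\tau^2,\qquad\omega(V_{0.9},V_{1.55})^2\lesssim\rho^{0.05},\qquad\omega(V_{1.15},V_{1.15})^2\lesssim\rho^{0.2}.$$

Remove these three rectangles and their transposes from $\Lambda\times\Lambda$. For small $\tau$ and $\rho_0$, this removes weight at most $0.1$. By symmetry, the remaining pairs $(u,v)$ with $d_u\ge d_v$ have weight at least $0.3$. Each such pair satisfies $d_u\le\rho^{0.5}$ and $d_v\le\rho^{1.15}$, and also either $d_v\le\rho^{1.55}$ or $d_u\le\rho^{0.9}$.

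Hence, for one of the two choices
$$(s,s')\in\{(0.5,\,1.55),\ (0.9,\,1.15)\},$$
the sets $\Gamma=\{u:d_u\le\rho^s\}$ and $\Gamma'=\{v\in\Lambda:d_v\le\rho^{s'}\}$ satisfy $\omega(\Gamma,\Gamma')\ge0.15$. Put $q=\rho^{2-s'}$. Since $\Gamma'$ is nonempty, $t^2\ge\theta_1\rho^{-s'}$. For both choices,
$$\rho^s=q\rho^{0.05},\qquad\rho^2\le q^2\rho^{0.05},\qquad t^2q\gtrsim\rho^{-0.3}.\tag{10}$$

*Step 2: decoupling.* Given $U\subseteq\Gamma$, let $X'$ be obtained from $X$ by independently resampling the colours in $U$. Put $Y=F(X)-F(X')$. Then
$$|\mathbb Ee^{itF}|^2\le\mathbb E\big|\mathbb E_Ue^{itF}\big|^2=\mathbb Ee^{itY}.\tag{11}$$
Let $W$ consist of $V$ together with a second copy of $U$, and write $\bar x\in V$ for the vertex underlying $x\in W$. As a function of the colours indexed by $W$, the variable $Y$ is invariant and has degree at most $r$. Its Hoeffding components are $F_S(X)$ and $-F_S(X')$, for the sets $S$ that meet $U$.

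Take
$$W_0=\Big\{v\in V\setminus U:\sum_{u\in U}a_{uv}^2\le104\rho^2\Big\}.$$
For $v\in V\setminus U$, the estimates of Section 2 give
$$b_v^2=2\sum_{S\ni v,\;S\cap U\ne\emptyset}\|F_S\|_2^2\asymp\sum_{u\in U}a_{uv}^2.$$
Thus $b_*\lesssim\rho$, and $t^2b_*^2\le\theta$ if $\tau$ is small enough.

*Step 3: choosing $U$.* Include each vertex of $\Gamma$ in $U$ independently with probability $q$, and write $\mathbf E$ for the expectation over $U$. A set of size at most $r$ meets $U$ with probability at most $rq$, so
$$\mathbf E\operatorname{Var}Y\lesssim q.$$

Let $u\in\Gamma$ and $v\in\Gamma'$ satisfy $\bar a_{uv}>0$, and condition on $u\in U$. The event $v\in U$ has probability at most $q\le1/4$. Since $qd_v\le\rho^2$, the event $\sum_{u'\in U\setminus u}a_{u'v}^2>4\rho^2$ has probability at most $1/4$. So $v\in W_0$ with conditional probability at least $1/2$. It follows that
$$\mathbf E\mu\gtrsim q\,\omega(\Gamma,\Gamma')\gtrsim q.$$

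To bound $\Psi$, define for distinct $u,v\in V$
$$\beta_{uv}^2=2\sum_{S\supseteq\{u,v\},\;S\cap U\ne\emptyset}\|F_S\|_2^2.$$
Then $b_{xv}\le\beta_{\bar xv}$ for $v\in W_0$ and $x\ne v$. By (1), we have $\beta_{uv}\lesssim a_{uv}$ and $\mathbf E\beta_{uv}^2\lesssim qa_{uv}^2$. Hence $\mathbf E\beta_{uv}^4\lesssim qa_{uv}^4$. There are three contributions to $\Psi$.

* In the first sum, the terms with $\bar x\ne\bar y$ project to 4-cycles of $V$. By Hölder's inequality, their total expectation is $O(q\gamma_4)$.
* In the first sum, the terms with $\bar x=\bar y$ have $\bar x\in U$. They total $O(\sum_{u\in U}d_u^2)$, which has expectation $O(q\rho^s)$.
* In the second sum, $b_{xyv}=0$ if $\bar x=\bar y$, and $b_{xyv}\lesssim a_{\bar x\bar yv}$ otherwise. By (1), this part of $\Psi$ is $O(b_*^2)=O(\rho^2)$.

By (10), we conclude that $\mathbf E\Psi\lesssim q^2\rho^{0.05}$.

Comparing expectations, there are a constant $\varepsilon=\varepsilon(r,c)>0$ and a set $U$ such that
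$$\mu\ge\varepsilon\Big(q+\operatorname{Var}Y+\frac{\Psi}{q\rho^{0.05}}\Big).$$
For this $U$ we have
$$\operatorname{Var}Y\lesssim\mu,\qquad\Psi\lesssim\rho^{0.05}\mu^2,\qquad t^2\mu\gtrsim\rho^{-0.3}.$$
Lemma 9 gives $|\mathbb Ee^{itY}|\lesssim\rho^4$, and (11) completes the proof. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

*Upper bounds.* If $\rho>\rho_0$, then $\Delta+|\kappa_3|+|\kappa_4|\lesssim1\lesssim\rho$ by hypercontractivity.

If $\rho\le\rho_0$, Lemma 7 gives $|\kappa_3|+|\kappa_4|\lesssim\rho$. Apply Esseen's inequality with $L=\sigma\tau/\rho$. Since $\sigma\asymp1$, the bound (5) and Proposition 10 together cover $[0,L]$. Therefore
$$\Delta\lesssim\rho+\rho^{2-1/300}+\rho^2\log(1/\rho)\lesssim\rho.$$

*Lower bounds.* Lemma 4 and $\alpha_4\le\alpha_3$ give
$$\rho\lesssim\kappa_3+|\kappa_4|+\mathbf 1_{c=2}\,\alpha_3.\tag{12}$$
It remains to prove that $\rho\lesssim\Delta+\mathbf 1_{c=2}\,\alpha_3$.

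Suppose first that $\rho\le\rho_0$, and let $k\in\{3,4\}$. By linear independence, there is a fixed smooth complex function $\psi_k$, supported in $[-1,1]$, such that
$$\int\psi_k(t)e^{-t^2/2}\frac{(it)^j}{j!}\,dt=\mathbf 1_{j=k}\qquad(3\le j\le27).$$
The function $h_k(x)=\int\psi_k(t)e^{itx}\,dt$ is a Schwartz function. Integration by parts gives
$$\Big|\mathbb Eh_k(Z)-\int h_k\,d\Phi\Big|\le\|h_k'\|_1\Delta.$$
By (6), the difference on the left equals $\kappa_k+O(\rho^{1.01})$. So (12) yields
$$\rho\lesssim\Delta+\rho^{1.01}+\mathbf 1_{c=2}\,\alpha_3.$$
The term $\rho^{1.01}$ can be absorbed when $\rho\le\rho_1$, for a suitable $\rho_1=\rho_1(r,c)\in(0,\rho_0]$.

Now suppose that $\rho>\rho_1$. Since $\mathbb EZ^6\lesssim1$, for $k=3,4$ we have
$$|\kappa_k|\lesssim\int_0^\infty x^{k-1}\min(\Delta,x^{-6})\,dx\lesssim\Delta^{1/3}.$$
By (12), $\rho\le\rho^3/\rho_1^2\lesssim\Delta+\mathbf 1_{c=2}\,\alpha_3$. ∎

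### Proof of Theorem 2

Theorem 1 and Lemma 4 give
$$\Delta\lesssim(\alpha_4+\gamma_4)^{1/2}\lesssim(\alpha_4+|\kappa_4|)^{1/2}.\tag{13}$$
We always have $\alpha_4\le\max a_{uv}^2$. For $c\ge5$, Lemma 5 gives $0<\alpha_4\lesssim\kappa_4$. The bound $\kappa_4\lesssim\Delta$ follows from Theorem 1, since $\kappa_3\ge0$. ∎

### Proof of Corollary 3

*Part 1.* Let $n_{uv}$ be the number of triangles containing $u$ and $v$. Then $\sum n_{uv}^2\asymp N_1+N_2$ and $\sum n_{uv}^4\asymp N_1+N_4$. Hence $\gamma_4\asymp R_2$. Since $(N_1+N_2)^{-2}\le R_1\lesssim1$, we also have
$$\alpha_4\lesssim(N_1+N_2)^{-1}+R_1\lesssim R_1^{1/2}.$$
The bound now follows from (13).

For $n$ disjoint triangles, $R_1=n^{-2}$ and $R_2=0$. The count is binomial, so $\Delta\asymp n^{-1/2}$, and the exponent of $R_1$ is optimal.

For $k$ disjoint copies of $K_n$, let $n\to\infty$ with $k$ fixed. Then $R_1\to0$ and $\alpha_3\to0$, while $R_2\asymp k^{-1}$ and $\gamma_3\asymp k^{-1/2}$. Theorem 1 gives $\Delta\gtrsim k^{-1/2}$ for large $n$, so the exponent of $R_2$ is optimal.

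*Part 2.* Here $a_{uv}=(2m)^{-1/2}$ on the edges of $G$, so the stated expression has the order of $\rho$. This settles $c\ge3$. For $c=2$, the edge count is integer valued with variance $m/4$. By Chebyshev's inequality it has an atom of mass $\gtrsim m^{-1/2}$. Hence $\Delta\gtrsim\alpha_3$, and Theorem 1 again gives $\Delta\asymp\rho$.

*Part 3.* Asymptotic normality is equivalent to $\Delta\to0$. For $c\ge3$ this forces $\rho\to0$. Since $\rho$ does not depend on $c$, Theorem 1 then gives $\Delta\to0$ for every $c\ge2$. ∎
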